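\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\Hg}{H^{\gamma}}
\newcommand{\Hm}{H^{-3/4}}
\DeclareMathOperator{\dive}{div}

\title{A short proof of the scaling limit of particles in a fluid to the
Navier--Stokes--Vlasov--Fokker--Planck system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Flandoli, Leocata and Ricci proved that a two-dimensional viscous fluid,
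coupled to $N$ noisy particles by a mollified Stokes drag, converges to the
Navier--Stokes--Vlasov--Fokker--Planck system. A short proof of their theorem
is given. One gradient estimate for the backward Kolmogorov equation of a
single particle yields existence and uniqueness for the limit system, as well
as the convergence. The admissible interaction radii $N^{-\beta}$ are extended
from $\beta\le1/4$ to $\beta<1/2$.
\end{abstract}

\section{Introduction}

A dilute cloud of particles carried by a viscous incompressible fluid can be
described by the velocity $u$ of the fluid and the phase-space density $F$ of
the cloud. If the two phases exchange momentum by Stokes drag, and the particle
velocities are subject to a noise of intensity $\sigma>0$, the equations are
\begin{equation}\label{VNS}\tag{VNS}
\begin{cases}
\partial_tu=\Delta u-u\cdot\nabla u-\nabla\pi+\int_{\RR^2}(v-u)F\,dv,
 \qquad \dive u=0,\\[2pt]
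\partial_tF+v\cdot\nabla_xF+\dive_v((u-v)F)=\frac{\sigma^2}{2}\Delta_vF .
\end{cases}
\end{equation}
Weak solutions of this system, or of related systems without noise, were
constructed in \cite{Ham,BDGM,CKL,DH}. Uniqueness in dimension two is treated
in \cite{HMMM} for $\sigma=0$ and in \cite{FLR,DH} for $\sigma>0$.

This note concerns the derivation of \eqref{VNS} from the particle model of
Flandoli, Leocata and Ricci \cite{FLR}:
\begin{equation}\label{PS}\tag{PS}
\begin{cases}
\partial_tu^N=\Delta u^N-u^N\cdot\nabla u^N-\nabla\pi^N+f^N,
 \qquad \dive u^N=0,\\[2pt]
dX^i_t=V^i_t\,dt,\qquad
dV^i_t=\big(b^N_t(X^i_t)-V^i_t\big)\,dt+\sigma\,dB^i_t,\qquad i=1,\dots,N,
\end{cases}
\end{equation}
where, for a mollifier $\theta_N$,
\[
b^N_t=\theta_N*u^N_t,\qquad
f^N_t(x)=\frac1N\sum_{i=1}^N\big(V^i_t-b^N_t(X^i_t)\big)\,\theta_N(x-X^i_t).
\]
Thus a particle feels the fluid, and acts on it, within a radius
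$\eps_N=N^{-\beta}$. The main theorem of \cite{FLR} states that on the
two-dimensional torus, for $\beta\le1/4$, the velocity $u^N$ and the empirical
measure of the particles converge to the unique bounded weak solution of
\eqref{VNS}.

The proof in \cite{FLR}, which builds on \cite{FLR0}, first truncates the
interaction. It then estimates a regularized empirical measure in $L^4$ and the
vorticity in $L^2$, passes to the limit by compactness, and identifies the
limit by a maximum principle and a separate uniqueness theorem. Finally it
removes the truncation by Skorokhod representation and path-by-path uniqueness.
The closest later work is that of Gouden\`ege, Olivera, Planas and Richard
\cite{GOPR}. They obtain rates of convergence, also in dimension three and for
vanishing noise, by weighted energy and commutator estimates on the regularized
empirical measure. Their particle model retains a cut-off, and in dimension two
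their conditions require $\beta<1/10$.

Here the theorem of \cite{FLR} is proved by comparing \eqref{PS} directly with
\eqref{VNS}. We use no truncated particle system, no regularized empirical
measure and no compactness for the sequence $u^N$. No result of the papers
cited above is assumed.

\subsection{Difficulties}

\subsubsection{Uniform control on the velocity}
The drag is evaluated along the trajectories, so $u^N$ must converge uniformly.
Uniformly in $N$, the force is at first only a bounded measure, and in
dimension two this just fails to produce a bounded velocity. A small gain of
regularity is therefore enough, and the noise provides it. If the velocity of a
particle is perturbed, the mean of $e^{-ik\cdot X}$ at a time $r$ later
responds with a factor of order $r|k|e^{-c_0r^3|k|^2}$. The integral of this
factor over $r$ is of order $|k|^{-1/3}$. Hence a uniformly small change of the
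drift causes a small change of the density and of the current in $\Hm$. A force
in $\Hm$ produces a velocity in $\Hg$ for $1<\gamma<5/4$, which controls the
drift again.

\subsubsection{The singularity of the empirical measure}
The gain just described is an estimate on a test function
(Lemma \ref{lem:grad}). It therefore applies to a sum of Dirac masses as well
as to a density. For two densities it makes \eqref{VNS} a contraction problem.
For the empirical measure it leaves only an error of size $N^{-1/2}$ in each
Fourier mode, and the mollifier serves to sum these errors.

\subsubsection{The nonlinear terms}
The constants depend on the size of $u^N$. Since $u^N$ is compared with a fixed
solution $u$, it suffices to stop when their distance reaches $1$. The estimate
then shows that this is unlikely to happen before time $T$.

\medskip
The ingredients have precedents. The Gaussian computation goes back to
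Kolmogorov \cite{Kol}, and the gain of one third of a derivative is an instance
of kinetic hypoellipticity \cite{Bou}. Kinetic smoothing is applied to
moderately interacting particles by Hao, Jabir, Menozzi, R\"ockner and Zhang
\cite{HJMRZ}, who extend the semigroup method of \cite{ORT}. It is combined with
duality by Duerinckx and Jabin \cite{DJ}. Testing a particle system against a
backward equation is a familiar device, see for instance \cite{CF}. Mild
estimates for the fluid slightly above $H^1$ appear in \cite{FLR}, and the
moment inequalities are those of \cite{Ham}. The final coupling is the classical
one \cite{Szn}, used for the same purpose in \cite{GOPR}. The contribution of
this note is to close the fluid--particle estimate with these tools alone.

Section \ref{sec:main} states the result. Section \ref{sec:prel} recalls some
classical facts and proves the gradient estimate. Section \ref{sec:wp} solves
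the limit system, and Section \ref{sec:lim} proves the convergence.

\section{Notation and Main Result}\label{sec:main}

Fix $T>0$ and $\sigma>0$. Let $\TT^2=\RR^2/\ZZ^2$, $E=\TT^2\times\RR^2$ and
$\ang v=(1+|v|^2)^{1/2}$. For $k\in2\pi\ZZ^2$ we write
$\hat h(k)=\int e^{-ik\cdot x}h(dx)$, and
$\norm h_{H^\alpha}^2=\sum_k\ang k^{2\alpha}|\hat h(k)|^2$. A symbol such as
$L^2H^1$ stands for $L^2(0,T;H^1(\TT^2))$, or for the same space on a shorter
time interval when one is specified. The norm $\norm\cdot_\infty$ is the
supremum over all variables. Put
\[
L=v\cdot\nabla_x-v\cdot\nabla_v+\tfrac{\sigma^2}{2}\Delta_v .
\]

\subsection{Definition of weak solutions}

\begin{defi}\label{def:lin}
Let $b:[0,T]\times\TT^2\to\RR^2$ be bounded. A function $F\ge0$ is a
\emph{weak solution with drift $b$} if $F\in L^\infty([0,T]\times E)$,
$\ang v^2F\in L^\infty(0,T;L^1(E))$, and
\begin{equation}\label{eq:weak}
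\ang{F_t,\psi_t}=\ang{F_0,\psi_0}
+\int_0^t\ang{F_s,(\partial_s+L+b_s\cdot\nabla_v)\psi_s}\,ds,\qquad t\le T,
\end{equation}
for all smooth $\psi$ with compact support in $v$.
\end{defi}

\begin{defi}
A pair $(u,F)$ is a \emph{bounded weak solution} of \eqref{VNS} if
$u\in L^\infty([0,T]\times\TT^2)\cap L^2H^1$ is divergence free, $F$ is a weak
solution with drift $u$, and the first equation of \eqref{VNS}, with initial
datum $u_0$, holds when tested against smooth divergence-free fields.
\end{defi}

This is the class considered in \cite{FLR}.

\subsection{The empirical measure}

On a filtered probability space, let $B^i$ be independent Brownian motions in
$\RR^2$. Let $Z_0^i=(X^i_0,V^i_0)$ be independent $\mathcal F_0$-measurable
variables with density $F_0$. We solve \eqref{PS} with these data and
$u^N_0=u_0$. A solution is an adapted process, with continuous trajectories
$Z^i=(X^i,V^i)$, such that almost surely $u^N\in L^\infty L^2\cap L^2H^1$ solves
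the fluid equation weakly. There is exactly one (Lemma \ref{lem:ps}). The
dependence of $Z^i$ on $N$ is not displayed. The empirical measure
\[
S^N_t=\frac1N\sum_{i=1}^N\delta_{Z^i_t}
\]
takes values in $\mathcal P_1(E)$, the space of probability measures with finite
first moment, equipped with the Wasserstein distance $\mathcal W_1$.

For $\mu\in\mathcal P_1(E)$, the density and the current are the measures
$\rho[\mu]=\int\mu(\cdot,dv)$ and $j[\mu]=\int v\,\mu(\cdot,dv)$ on $\TT^2$. We
write $m[\mu]=(\rho[\mu],j[\mu])$, so that
\begin{equation}\label{eq:phik}
\widehat{m[\mu]}(k)=\ang{\mu,\phi_k},\qquad \phi_k(x,v)=(1,v)\,e^{-ik\cdot x}.
\end{equation}
We also set $M_n\mu=\ang{\mu,|v|^n}$.

\subsection{Main Result}\label{sub:hyp}

The hypotheses are the following.
\begin{enumerate}
\item[1)] $u_0\in H^2(\TT^2)$ is divergence free.
\item[2)] $F_0$ is a bounded probability density on $E$, and $M_6F_0<\infty$.
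\item[3)] The $\theta_N\in H^1(\TT^2)$ are probability densities converging
weakly to $\delta_0$, and $N^{-1}\norm{\theta_N}_{H^{\gamma-1}}^2\to0$ for some
$\gamma\in(1,5/4)$.
\end{enumerate}

\begin{oss}\label{rem:moll}
In \cite{FLR} the kernel is $\eps_N^{-2}\theta^0(x/\eps_N)$, which we regard as
a function on the torus by periodization. There $\theta^0$ is a smooth
probability density with $|\nabla\theta^0|\le\theta^0$, and $\eps_N=N^{-\beta}$
with $0<\beta\le1/4$. The gradient condition gives
$\theta^0(y)\le C\int_{|y'-y|<1/2}\theta^0(y')\,dy'$. Hence
$\theta_N\le C\eps_N^{-2}$ and $|\nabla\theta_N|\le\theta_N/\eps_N$. It follows
that $\norm{\theta_N}_{L^2}\le C\eps_N^{-1}$ and
$\norm{\theta_N}_{H^1}\le C\eps_N^{-2}$, and by interpolation
$\norm{\theta_N}_{H^{\gamma-1}}\le C\eps_N^{-\gamma}$. So 3) holds for every
$\beta\in(0,1/2)$, with $\gamma$ chosen so that $2\gamma\beta<1$. The same is
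true for any probability density $\theta^0\in C^\infty_c(\RR^2)$. The velocity
mollifier of \cite{FLR} enters neither the model nor the conclusion, and is not
needed.
\end{oss}

\begin{teo}\label{teo:main}
Under hypotheses {\rm 1)--3)}, system \eqref{VNS} has a unique bounded weak
solution $(u,F)$, and
\[
\sup_{t\le T}\norm{u^N_t-u_t}_{\Hg}+\sup_{t\le T}\mathcal W_1(S^N_t,F_t)
\longrightarrow0\qquad\text{in probability.}
\]
In particular, the laws of $(u^N,S^N)$ on
$C([0,T]\times\TT^2)\times C([0,T];\mathcal P_1(E))$ are tight and converge
weakly to $\delta_{(u,F)}$.
\end{teo}

The sign $\lesssim$ denotes inequality up to a constant depending only on $T$,
$\sigma$, $\gamma$, $u_0$ and $F_0$. Further dependence is shown by a subscript.

\section{Preliminary results}\label{sec:prel}

\subsection{Classical estimates}

We have $\Hg\subset C(\TT^2)$ and $L^{4/3}\subset H^{-1/2}\subset\Hm$. The space
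$\Hg$ is an algebra, so by duality and interpolation
\begin{equation}\label{eq:prod}
\norm{gh}_{\Hm}\lesssim\norm g_{\Hg}\norm h_{\Hm},\qquad
\norm{\dive(g\otimes h)}_{\Hm}\lesssim\norm g_{\Hg}\norm h_{\Hg}.
\end{equation}
Let $\Pi$ be the Leray projector, $\mathcal Ih(t)=\int_0^te^{(t-s)\Delta}\Pi h_s\,ds$
and $\kappa=(\gamma+3/4)/2<1$. Estimating each Fourier mode gives
\begin{equation}\label{eq:heat}
\norm{\mathcal Ih(t)}_{\Hg}\lesssim\int_0^t\frac{\norm{h_s}_{\Hm}}{(t-s)^\kappa}\,ds,
\qquad
\norm{\mathcal Ih(t)}_{\Hg}^2\lesssim\int_0^t\norm{h_s}^2_{H^{\gamma-1}}\,ds .
\end{equation}
Moreover $\mathcal Ih$ is continuous in $\Hg$ if $h\in L^\infty\Hm$. As one sees
by testing with Fourier modes, the weak form of the Navier--Stokes equations
with force $f$ is equivalent to the mild form
\begin{equation}\label{eq:mild}
u_t=e^{t\Delta}u_0+\mathcal I\big(f-\dive(u\otimes u)\big)(t).
\end{equation}

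We use Gronwall's lemma in the following form. Let $a<1$, $1\le p\le\infty$,
$t\le T$, and let $g\ge0$ be bounded. Then
\begin{equation}\label{eq:gron}
g(r)\le h(r)+A\int_0^r\frac{g(s)}{(r-s)^{a}}\,ds\ \text{ on }[0,t]
\quad\Longrightarrow\quad
\norm g_{L^p(0,t)}\lesssim_{A,a}\norm h_{L^p(0,t)} .
\end{equation}
To see this, choose $\lambda$ with $A\int_0^\infty r^{-a}e^{-\lambda r}dr\le1/2$,
multiply by $e^{-\lambda r}$, and apply Young's convolution inequality.

For a bounded density $F$ on $E$ and $\ell<n$, splitting the $v$-integral at the
radius $(\int|v|^nF\,dv)^{1/(n+2)}$ gives
$\int|v|^\ell F\,dv\le C(\int|v|^nF\,dv)^{(\ell+2)/(n+2)}$, where $C$ depends on
$\norm F_\infty$. Hence
\begin{equation}\label{eq:mom}
\norm{\rho[F]}_{L^2}^2+\norm{j[F]}_{L^{4/3}}^{4/3}\le CM_2F,\qquad
\norm{\rho[F]}_{L^4}^4+\norm{j[F]}_{L^{8/3}}^{8/3}\le CM_6F .
\end{equation}

A particle with drift $b$ solves
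\begin{equation}\label{eq:sde}
dX_t=V_t\,dt,\qquad dV_t=(b_t(X_t)-V_t)\,dt+\sigma\,dB_t .
\end{equation}
By variation of constants,
\begin{equation}\label{eq:vel}
|V_t|\le|V_0|+2\sigma\sup_{s\le T}|B_s|+\int_0^t|b_s(X_s)|\,ds .
\end{equation}

Finally, we recall the two-dimensional Navier--Stokes theory
\cite[Section 3]{Tem}. A weak solution $u\in L^\infty L^2\cap L^2H^1$, with
initial datum in $H^1$ and force $f\in L^2L^2$, satisfies the energy equality and
\begin{equation}\label{eq:ns}
\norm u_{L^\infty H^1}+\norm u_{L^2H^2}\lesssim\norm{u_0}_{H^1}+\norm f_{L^2L^2}.
\end{equation}
(A moving frame reduces this to the case of zero mean.) Let
$\mathcal Y=L^\infty L^{4/3}\cap L^2L^{8/3}$.

\begin{lem}\label{lem:ns}
Let $u$ be such a solution on $[0,T']$, $T'\le T$, with $f\in\mathcal Y$. Then
$u\in C([0,T'];\Hg)$, and
$\sup_t\norm{u_t}_{\Hg}+\int_0^{T'}\norm{\nabla u_t}_{L^\infty}dt$ is bounded in
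terms of $T$, $u_0$ and $\norm f_{\mathcal Y}$.
\end{lem}

\begin{proof}
By \eqref{eq:ns}, $u$ is bounded in $L^\infty L^8$ and $\nabla u$ in
$L^\infty L^2\cap L^2L^4$. So $h=f-u\cdot\nabla u$ is bounded in $\mathcal Y$.
The claims about $\Hg$ follow from \eqref{eq:mild} and \eqref{eq:heat}. The
gradient bound follows from \eqref{eq:mild} and the standard estimates
$\norm{\nabla e^{t\Delta}\Pi h}_{L^\infty}\lesssim t^{-7/8}\norm h_{L^{8/3}}$ and
$\norm{\nabla e^{t\Delta}u_0}_{L^\infty}\lesssim t^{-1/2}\norm{u_0}_{L^\infty}$,
integrated in time.
\end{proof}

\begin{lem}\label{lem:ps}
For each $N$, system \eqref{PS} has a unique solution, and
$u^N\in C([0,T];\Hg)$.
\end{lem}

\begin{proof}
Every solution has $f^N\in\mathcal Y$, so $u^N\in C([0,T];\Hg)$. For fixed
Brownian paths, the mild form of \eqref{PS} is an integral equation for
$(u^N,(X^i,V^i-\sigma B^i)_i)$ in $\Hg\times\RR^{4N}$. Its nonlinear terms are
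Lipschitz on bounded sets, with values in $\Hm\times\RR^{4N}$. This follows from
\eqref{eq:prod} and the fact that $y\mapsto\theta_N(\cdot-y)$ is Lipschitz into
$L^2$. Picard iteration gives a unique maximal solution, which is adapted. Next,
\[
\norm{f^N_t}_{L^{8/3}}+\norm{b^N_t}_{L^\infty}
\lesssim_N\norm{u^N_t}_{L^2}+\max_i|V^i_t| .
\]
The energy equality, \eqref{eq:vel} and Gronwall's lemma bound the right-hand
side. Lemma \ref{lem:ns} then excludes explosion.
\end{proof}

\subsection{A gradient estimate for one particle}\label{sub:grad}

A \emph{test function} is a smooth function $\phi:E\to\mathbb C^n$ such that
$\phi$ and each of its derivatives are $O(\ang v)$. Put
$\norm\phi_*=\sup_E|\phi|/\ang v$. Let $c$ be a smooth vector field on
$[0,T]\times\TT^2$, and let $Z^{s,z}$ solve \eqref{eq:sde} with drift $c$,
starting from $z$ at time $s$. For a test function $\phi$ and $t\le T$, define
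\[
\psi_s(z)=\EE\,\phi(Z^{s,z}_t),\qquad 0\le s\le t .
\]
The noise is additive and the coefficients have bounded derivatives, so all
$z$-derivatives of $Z_t^{s,z}$ are bounded. Hence the $\psi_s$ are test functions,
uniformly in $s$, and $\psi$ is a smooth solution of the backward Kolmogorov
equation
\begin{equation}\label{eq:back}
(\partial_s+L+c_s\cdot\nabla_v)\psi_s=0,\qquad\psi_t=\phi .
\end{equation}
The estimates below involve no derivative of $c$.

\begin{lem}\label{lem:grad}
Suppose that $\norm c_\infty\le R$. Then
$\int_0^t\norm{\nabla_v\psi_s}_*\,ds\lesssim_R\norm\phi_*$. If $\phi=\phi_k$ is
the function in \eqref{eq:phik}, then
\begin{equation}\label{eq:key}
\int_0^t\norm{\nabla_v\psi_s}_*\,ds\lesssim_R\ang k^{-1/3},\qquad
\norm{\psi_0}_*^2+\int_0^t\norm{\nabla_v\psi_s}_*^2\,ds\lesssim_R1 .
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: zero drift.} Let $P_r$ be the semigroup generated by $L$. Put
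$a_r=1-e^{-r}$, and let $w_r$ be the column vector $(a_r,e^{-r})$. With zero
drift, the position and velocity at time $r$ are $(x+a_rv,e^{-r}v)$ plus a
centred Gaussian vector. Its position--velocity pairs $G_{r,1},G_{r,2}\in\RR^2$
in the two coordinate directions are independent, with covariance
\[
\Sigma_r=\sigma^2\int_0^rw_sw_s^{\top}\,ds .
\]
Let $\Lambda_r=\operatorname{diag}(r^{3/2},r^{1/2})$. The matrix
$\Lambda_r^{-1}\Sigma_r\Lambda_r^{-1}$ is continuous and positive definite on
$(0,T]$. As $r\to0$ it tends to the positive definite matrix
$\sigma^2\left(\begin{smallmatrix}1/3&1/2\\1/2&1\end{smallmatrix}\right)$.
Therefore
\[
\Sigma_r^{11}\gtrsim r^3,\qquad|\Sigma_r^{12}|\lesssim r^2,\qquad
w_r\cdot\Sigma_r^{-1}w_r\lesssim r^{-1}.
\]
Differentiating the Gaussian density gives
$\partial_{v_\ell}P_rg=\EE[g(X_r,V_r)\;w_r\cdot\Sigma_r^{-1}G_{r,\ell}]$. By
Cauchy--Schwarz,
\begin{equation}\label{eq:free1}
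\norm{\nabla_vP_rg}_*\lesssim r^{-1/2}\norm g_* .
\end{equation}
For $\phi_k$ the Gaussian integral is explicit:
\[
P_r\phi_k(x,v)=\big(1,\;e^{-r}v-i\Sigma^{12}_rk\big)
\exp\Big(-ik\cdot(x+a_rv)-\tfrac12\Sigma_r^{11}|k|^2\Big).
\]
The factor $|\Sigma_r^{12}k|\lesssim(r^3|k|^2)^{1/2}$ is absorbed by the
exponential. So, for some $c_0>0$,
\[
\norm{\nabla_vP_r\phi_k}_*\lesssim(1+r|k|)\,e^{-c_0r^3|k|^2}.
\]
For $k\ne0$ substitute $r=|k|^{-2/3}y$. This gives, for $p=1,2$,
\begin{equation}\label{eq:free2}
\int_0^T\norm{\nabla_vP_r\phi_k}_*^p\,dr\lesssim\ang k^{(p-2)/3},
\end{equation}
and the same bound is clear for $k=0$.

\emph{Step 2: general drift.} Duhamel's formula for \eqref{eq:back} reads
\[
\psi_{t-r}=P_r\phi+\int_0^rP_{r-s}\big(c_{t-s}\cdot\nabla_v\psi_{t-s}\big)\,ds .
\]
By \eqref{eq:free1}, the bounded function $g(r)=\norm{\nabla_v\psi_{t-r}}_*$
satisfies
\[
g(r)\le\norm{\nabla_vP_r\phi}_*+CR\int_0^r(r-s)^{-1/2}g(s)\,ds .
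\]
Apply \eqref{eq:gron} with $p=1$ or $p=2$, and then \eqref{eq:free1} or
\eqref{eq:free2}. This proves the three gradient bounds. The bound on $\psi_0$
follows from $|\phi_k|=\ang v$ and \eqref{eq:vel}.
\end{proof}

Since $3/2+2/3>2$, the decay in \eqref{eq:key} is enough for $\Hm$:
\begin{equation}\label{eq:sum}
\norm h_{\Hm}\lesssim\sup_k\,\ang k^{1/3}|\hat h(k)| .
\end{equation}

\subsection{The linear Vlasov--Fokker--Planck equation}

Let $F$ be a weak solution with drift $b$, and let $\psi$ solve \eqref{eq:back}.
Insert $\psi\,\chi(v/n)$ in \eqref{eq:weak}, where $\chi\in C^\infty_c$ equals $1$
near the origin. All integrands are $O(\ang v^2)$ uniformly in $n$, so letting
$n\to\infty$ gives
\begin{equation}\label{eq:dual}
\ang{F_t,\phi}=\ang{F_0,\psi_0}
+\int_0^t\ang{F_s,(b_s-c_s)\cdot\nabla_v\psi_s}\,ds .
\end{equation}

\begin{lem}\label{lem:lin}
For every continuous $b$ there is exactly one weak solution $F^b$ with drift $b$
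and initial datum $F_0$. It is the time marginal of a solution of
\eqref{eq:sde}, and $F^b\le e^{2T}\norm{F_0}_\infty$. If
$\norm b_\infty,\norm{b'}_\infty\le R$, then $M_6F^b_t\lesssim_R1$ and
\begin{equation}\label{eq:lip}
\norm{m[F^b_t]-m[F^{b'}_t]}_{\Hm}\lesssim_R\sup_{s\le t}\norm{b_s-b'_s}_{L^\infty}.
\end{equation}
\end{lem}

\begin{proof}
If $b$ is smooth, then for each Brownian path the flow of \eqref{eq:sde} is a
diffeomorphism of $E$ with Jacobian $e^{-2t}$. So the law of $(X_t,V_t)$ has a
density bounded by $e^{2t}\norm{F_0}_\infty$. If $b$ is only continuous,
approximate it uniformly by smooth fields. The laws of the corresponding
solutions are tight on path space by \eqref{eq:vel}, any limit point solves
\eqref{eq:sde}, and the bound on the density passes to the limit. The moment
bound follows from \eqref{eq:vel}, and \eqref{eq:weak} from It\^o's formula.

Now let $F,F'$ be any weak solutions with drifts $b,b'$. Take $c$ smooth with
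$\norm c_\infty\le R+1$, and subtract the two identities \eqref{eq:dual}:
\[
|\ang{F_t-F'_t,\phi}|\le
\sup_{s\le t}\Big(\ang{F_s,\ang v}\norm{b_s-c_s}_{L^\infty}
+\ang{F'_s,\ang v}\norm{b'_s-c_s}_{L^\infty}\Big)
\int_0^t\norm{\nabla_v\psi_s}_*\,ds .
\]
Bound the integral by Lemma \ref{lem:grad} and let $c\to b'$ uniformly. For
$b=b'$ and arbitrary $\phi$, this gives uniqueness. For $\phi=\phi_k$ it gives
\eqref{eq:lip}, by \eqref{eq:key} and \eqref{eq:sum}.
\end{proof}

\section{Existence and uniqueness of bounded weak solutions}\label{sec:wp}

\begin{prop}\label{prop:wp}
System \eqref{VNS} has a unique bounded weak solution $(u,F)$. It satisfies
$u\in C([0,T];\Hg)$ and $F=F^u$, and there is a constant $K$, depending only on
the data, such that
\begin{equation}\label{eq:K}
\sup_t\norm{u_t}_{\Hg}+\int_0^T\norm{\nabla u_t}_{L^\infty}\,dt\le K .
\end{equation}
\end{prop}

\begin{proof}
In Steps 1 and 2, $(u,F)$ is any bounded weak solution on an interval $[0,T']$
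with $T'\le T$. We write $\rho=\rho[F]$, $j=j[F]$ and $f=j-\rho u$.

\emph{Step 1: regularity.} By \eqref{eq:mom},
$f\in L^\infty L^{4/3}\subset L^\infty H^{-1/2}$. Also
$\dive(u\otimes u)\in L^\infty H^{-1}$. Since
$\norm{e^{t\Delta}h}_{H^{1/2}}\lesssim t^{-3/4}\norm h_{H^{-1}}$, formula
\eqref{eq:mild} gives $u\in L^\infty H^{1/2}$. The space $H^{1/2}\cap L^\infty$
is an algebra, so in fact $\dive(u\otimes u)\in L^\infty H^{-1/2}$. By
\eqref{eq:heat}, $u\in C([0,T'];\Hg)$. Lemma \ref{lem:lin} now shows that
$F=F^u$ is the time marginal of a solution $(X,V)$ of \eqref{eq:sde} with drift
$u$.

\emph{Step 2: a priori bound.} By Lemma \ref{lem:lin} and \eqref{eq:mom},
$f\in L^\infty L^2$. So the energy equality holds for $u$. Adding It\^o's formula
for $|V|^2$ gives
\[
\frac12\frac d{dt}\Big(\norm{u_t}_{L^2}^2+\EE|V_t|^2\Big)
+\norm{\nabla u_t}_{L^2}^2+\EE|u_t(X_t)-V_t|^2=\sigma^2 .
\]
Thus $u$ is bounded in $L^\infty L^2\cap L^2H^1$, and $\rho$ in $L^\infty L^2$ by
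\eqref{eq:mom}, in terms of the data alone. By \eqref{eq:vel} and the embedding
$H^1\subset L^{12}$,
\[
(\EE|V_t|^6)^{1/6}\lesssim1+\int_0^t\Big(\int_{\TT^2}|u_s|^6\rho_s\,dx\Big)^{1/6}ds
\le1+\int_0^t\norm{u_s}_{L^{12}}\norm{\rho_s}_{L^2}^{1/6}\,ds\lesssim1 .
\]
Using \eqref{eq:mom} again, $\rho$ is bounded in $L^\infty L^4$ and $j$ in
$L^\infty L^{8/3}$. Since $u$ is bounded in $L^\infty L^2\cap L^2L^8$, we get
$\norm f_{\mathcal Y}\lesssim1$. Lemma \ref{lem:ns} gives \eqref{eq:K} on
$[0,T']$, with $K\ge\norm{u_0}_{\Hg}$ independent of $T'$ and of the solution.

\emph{Step 3: contraction.} Let $R=K+1$. For $b\in C([0,T];\Hg)$ with
$\sup_t\norm{b_t}_{\Hg}\le R$, put
\[
\mathcal G(b)_t=j[F^b_t]-b_t\,\rho[F^b_t]-\dive(b_t\otimes b_t).
\]
By Lemma \ref{lem:lin}, \eqref{eq:mom} and \eqref{eq:prod}, we have
$\mathcal G(b)\in L^\infty\Hm$ and
\[
\norm{\mathcal G(b)_t-\mathcal G(b')_t}_{\Hm}
\lesssim\sup_{s\le t}\norm{b_s-b'_s}_{\Hg}.
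\]
Let $p_R$ be the projection of $\Hg$ onto its closed ball of radius $R$; it is
$1$-Lipschitz. By \eqref{eq:heat}, the map
\[
\Phi(u)_t=e^{t\Delta}u_0+\mathcal I\,\mathcal G(p_Ru)(t)
\]
on $C([0,T];\Hg)$ has Lipschitz constant at most
$C\int_0^\infty r^{-\kappa}e^{-\lambda r}dr$ for the norm
$\sup_te^{-\lambda t}\norm{u_t}_{\Hg}$. For large $\lambda$ it is a contraction,
so it has a unique fixed point $u$.

Up to the first time at which $\norm{u_t}_{\Hg}=R$, the pair $(u,F^u)$ is a
bounded weak solution. By Step 2 there is no such time, and this proves
existence. Conversely, by Steps 1 and 2, the velocity of any bounded weak
solution is a fixed point of $\Phi$, and it determines $F$. This proves
uniqueness.
\end{proof}

\section{Scaling limit}\label{sec:lim}

Let $(u,F)$ be the solution of Proposition \ref{prop:wp}. Write
$m=(\rho,j)=m[F]$ and $m^N=(\rho^N,j^N)=m[S^N]$. The two forces are
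\[
f=j-u\rho,\qquad f^N=\theta_N*(j^N-b^N\rho^N).
\]
Define the error, a stopping time, and a deterministic mollification error by
\begin{gather*}
\mathcal E(t)=\sup_{s\le t}\norm{u^N_s-u_s}_{\Hg},\qquad
\tau=\inf\{t:\mathcal E(t)\ge1\}\wedge T,\\
\eta_N=N^{-1/2}+\sup_{t\le T}\big(\norm{\theta_N*u_t-u_t}_{\Hg}
+\norm{\theta_N*f_t-f_t}_{\Hm}\big).
\end{gather*}
Convolution with $\theta_N$ has norm at most $1$ on each $H^\alpha$ and converges
strongly to the identity, hence uniformly on compact sets. The set $\{u_t\}$ is
compact in $\Hg$. The set $\{f_t\}$ is bounded in $L^2$, hence relatively compact
in $\Hm$. Therefore $\eta_N\to0$. We also have
\begin{equation}\label{eq:bN}
\norm{b^N_t-u_t}_{\Hg}\le\mathcal E(t)+\eta_N\quad(t\le T),\qquad
\norm{u^N_t}_{\Hg},\ \norm{b^N_t}_{\Hg}\le K+1\quad(t\le\tau).
\end{equation}
By \eqref{eq:vel},
\begin{equation}\label{eq:Y}
\ang{V^i_t}\lesssim Y_i:=1+|V^i_0|+\sup_{s\le T}|B^i_s|\qquad(t\le\tau).
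\end{equation}
The $Y_i$ are independent, identically distributed and square integrable. Put
$\bar Y_N=\frac1N\sum_{i\le N}Y_i$. Then the event
$\Omega_N=\{\bar Y_N\le\EE Y_1+1\}$ has probability tending to $1$.

\subsection{The density and the current}

\begin{lem}\label{lem:dec}
For $t\le\tau$ one can write $m^N_t-m_t=D_t+\xi_t$, where
\[
\norm{D_t}_{\Hm}\lesssim\bar Y_N\,(\mathcal E(t)+\eta_N),\qquad
\sup_{t,k}\,\EE\big[\mathbf 1_{\{t\le\tau\}}|\hat\xi_t(k)|^2\big]\lesssim\frac1N .
\]
\end{lem}

\begin{proof}
Choose a smooth deterministic field $c$ with $\norm{c-u}_\infty\le N^{-1/2}$; in
particular $\norm c_\infty\lesssim1$. For given $t$ and $k$, let $\psi$ solve
\eqref{eq:back} with $\phi=\phi_k$, and define
\[
\hat D_t(k)=\int_0^t\ang{S^N_s,(b^N_s-c_s)\cdot\nabla_v\psi_s}\,ds
-\int_0^t\ang{F_s,(u_s-c_s)\cdot\nabla_v\psi_s}\,ds .
\]
For $t\le\tau$, the bounds \eqref{eq:bN}, \eqref{eq:Y} and \eqref{eq:key} give
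\[
|\hat D_t(k)|\lesssim\ang k^{-1/3}\,\bar Y_N\,(\mathcal E(t)+\eta_N).
\]
The first claim follows from \eqref{eq:sum}.

Set $\xi_t=m^N_t-m_t-D_t$. Its Fourier coefficients are jointly measurable in
time and in the random parameter. Apply It\^o's formula to $\psi_s(Z^i_s)$,
average over $i$, and subtract \eqref{eq:dual}. For fixed $t$, almost surely on
$\{t\le\tau\}$,
\[
\hat\xi_t(k)=\frac1N\sum_{i=1}^N\big(\psi_0(Z^i_0)-\EE\psi_0(Z^i_0)\big)
+\frac\sigma N\sum_{i=1}^N\int_0^{t\wedge\tau}\nabla_v\psi_s(Z^i_s)\cdot dB^i_s .
\]
In each sum the terms are orthogonal in $L^2(\PP)$. By It\^o's isometry,
\eqref{eq:Y} and \eqref{eq:key}, the second moment of the right-hand side is at
most
\[
\frac CN\,\EE Y_1^2\,\Big(\norm{\psi_0}_*^2
+\int_0^t\norm{\nabla_v\psi_s}_*^2\,ds\Big)\lesssim\frac1N. \qedhere
\]
\end{proof}

\subsection{The fluid velocity}

\begin{prop}\label{prop:fluid}
There are random variables $\Xi_N\ge0$ with
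$\EE\,\Xi_N^2\lesssim N^{-1}\norm{\theta_N}^2_{H^{\gamma-1}}$ such that
$\mathcal E(\tau)\lesssim\eta_N+\Xi_N$ on $\Omega_N$.
\end{prop}

\begin{proof}
Write $D=(D^\rho,D^j)$ and $\xi=(\xi^\rho,\xi^j)$. By \eqref{eq:mild}, on
$[0,\tau]$ we have $u^N-u=\mathcal Ih+\mathcal Ih'$, where
\begin{align*}
h&=\theta_N*\big(D^j-b^ND^\rho-(b^N-u)\rho\big)+(\theta_N*f-f)
-\dive(u^N\otimes u^N-u\otimes u),\\
h'&=\theta_N*(\xi^j-b^N\xi^\rho).
\end{align*}
Recall that $\rho$ is bounded in $L^2$. By Lemma \ref{lem:dec}, \eqref{eq:bN} and
\eqref{eq:prod},
\[
\norm{h_t}_{\Hm}\lesssim\mathcal E(t)+\eta_N\qquad
\text{on }\Omega_N,\text{ for }t\le\tau .
\]

The Fourier coefficients of $\xi_t$ are bounded in $k$, and those of $b^N_t$ are
summable. So the coefficients of $b^N_t\xi^\rho_t$ are
$\sum_l\hat b^N_t(l)\,\hat\xi^\rho_t(k-l)$. Cauchy--Schwarz and
$\norm{b^N_t}_{\Hg}\le K+1$ give
\[
|\hat h'_t(k)|^2\lesssim|\hat\theta_N(k)|^2\sum_l\ang l^{-2\gamma}|\hat\xi_t(k-l)|^2,
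\qquad t\le\tau .
\]
Define $\Xi_N^2=\int_0^\tau\norm{h'_t}^2_{H^{\gamma-1}}dt$. Since
$\sum_l\ang l^{-2\gamma}<\infty$, Lemma \ref{lem:dec} gives
\[
\EE\,\Xi_N^2\lesssim\frac1N\sum_k\ang k^{2\gamma-2}|\hat\theta_N(k)|^2
=\frac1N\norm{\theta_N}_{H^{\gamma-1}}^2 .
\]

Apply the first estimate of \eqref{eq:heat} to $h$ and the second to $h'$. On
$\Omega_N$, for $t\le\tau$,
\[
\norm{u^N_t-u_t}_{\Hg}\lesssim\eta_N+\Xi_N+\int_0^tr^{-\kappa}\,\mathcal E(t-r)\,dr .
\]
The right-hand side is nondecreasing in $t$, so the left-hand side may be
replaced by $\mathcal E(t)$. Conclude by \eqref{eq:gron} with $p=\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{teo:main}}

Existence and uniqueness were proved in Proposition \ref{prop:wp}. By
Proposition \ref{prop:fluid} and hypothesis 3), $\mathcal E(\tau)\to0$ in
probability. Since $\mathcal E$ is continuous, $\mathcal E(\tau)<1$ forces
$\tau=T$. Hence $\mathcal E(T)\to0$ in probability, which is the assertion about
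$u^N$.

Let $\bar Z^i$ solve \eqref{eq:sde} with drift $u$, initial value $Z^i_0$ and
noise $B^i$. By \eqref{eq:K}, for each Brownian path this is an ordinary
differential equation with an integrable Lipschitz constant. So the $\bar Z^i$
are well defined, independent and identically distributed, and by
Lemma \ref{lem:lin} the law of $\bar Z^i_t$ is $F_t$. The noise cancels in
$Z^i-\bar Z^i$. Lifting the positions to $\RR^2$, we get
\[
|Z^i_t-\bar Z^i_t|\le T\norm{b^N-u}_\infty
+\int_0^t\big(2+\norm{\nabla u_s}_{L^\infty}\big)|Z^i_s-\bar Z^i_s|\,ds .
\]
By Gronwall's lemma and \eqref{eq:bN},
$\max_i\sup_t|Z^i_t-\bar Z^i_t|\lesssim\mathcal E(T)+\eta_N$. Therefore
\[
\sup_{t\le T}\mathcal W_1(S^N_t,F_t)\lesssim\mathcal E(T)+\eta_N
+\mathcal W_1\Big(\frac1N\sum_{i=1}^N\delta_{\bar Z^i},\
\operatorname{Law}(\bar Z^1)\Big),
\]
where the last distance is taken on the Polish space $C([0,T];E)$.

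That distance tends to zero almost surely. Indeed, empirical measures of an
independent sample on a Polish space converge weakly, almost surely, to the
common law \cite[Theorem 11.4.1]{Dud}. Their first moments converge by the strong
law of large numbers, because $\EE\sup_t|\bar V^1_t|<\infty$ by \eqref{eq:vel}.
These two facts imply convergence in $\mathcal W_1$ \cite[Theorem 6.9]{Vil}. This
proves the assertion about $S^N$.

Finally, $\Hg\subset C(\TT^2)$, so $(u^N,S^N)\to(u,F)$ in probability in the
Polish space $C([0,T]\times\TT^2)\times C([0,T];\mathcal P_1(E))$. The laws
therefore converge weakly to $\delta_{(u,F)}$, and a weakly convergent sequence
of laws on a Polish space is tight. \qed

\begin{thebibliography}{99}

\bibitem{Bou} F. Bouchut. Hypoelliptic regularity in kinetic equations.
\emph{J. Math. Pures Appl.} 81 (2002), 1135--1159.

\bibitem{BDGM} L. Boudin, L. Desvillettes, C. Grandmont, A. Moussa. Global
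existence of solutions for the coupled Vlasov and Navier--Stokes equations.
\emph{Differential Integral Equations} 22 (2009), 1247--1271.

\bibitem{CKL} M. Chae, K. Kang, J. Lee. Global existence of weak and classical
solutions for the Navier--Stokes--Vlasov--Fokker--Planck equations.
\emph{J. Differential Equations} 251 (2011), 2431--2465.

\bibitem{CF} P.-E. Chaudru de Raynal, N. Frikha. From the backward Kolmogorov PDE
on the Wasserstein space to propagation of chaos for McKean--Vlasov SDEs.
arXiv:1907.01410.

\bibitem{DH} D. Dechicha, T. Hmidi. Weak and strong solutions to
Vlasov--Fokker--Planck--Navier--Stokes systems with general equilibria.
arXiv:2612.15252.

\bibitem{Dud} R. M. Dudley. \emph{Real Analysis and Probability}. Cambridge
University Press, 2002.

\bibitem{DJ} M. Duerinckx, P.-E. Jabin. A duality method for mean-field limits
with singular interactions: the 2D Vlasov--Poisson equation and fluctuations.
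arXiv:2608.04104.

\bibitem{FLR0} F. Flandoli, M. Leocata, C. Ricci. The Vlasov--Navier--Stokes
equations as a mean field limit. arXiv:1804.06420.

\bibitem{FLR} F. Flandoli, M. Leocata, C. Ricci. The
Navier--Stokes--Vlasov--Fokker--Planck system as a scaling limit of particles in
a fluid. \emph{J. Math. Fluid Mech.} 23 (2021); arXiv:1811.07924.

\bibitem{GOPR} L. Gouden\`ege, C. Olivera, G. Planas, A. Richard. Quantitative
approximation of the Vlasov(--Fokker--Planck)--Navier--Stokes system by
stochastic particle systems. arXiv:2604.18871.

\bibitem{Ham} K. Hamdache. Global existence and large time behaviour of solutions
for the Vlasov--Stokes equations. \emph{Japan J. Indust. Appl. Math.} 15 (1998),
51--74.

\bibitem{HMMM} D. Han-Kwan, \'E. Miot, A. Moussa, I. Moyano. Uniqueness of the
solution to the 2D Vlasov--Navier--Stokes system. arXiv:1710.07427.

\bibitem{HJMRZ} Z. Hao, J.-F. Jabir, S. Menozzi, M. R\"ockner, X. Zhang.
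Propagation of chaos for moderately interacting particle systems related to
singular kinetic McKean--Vlasov SDEs. arXiv:2405.09195.

\bibitem{Kol} A. Kolmogorov. Zuf\"allige Bewegungen (zur Theorie der Brownschen
Bewegung). \emph{Ann. of Math.} 35 (1934), 116--117.

\bibitem{ORT} C. Olivera, A. Richard, M. Toma\v sevi\'c. Quantitative particle
approximation of nonlinear Fokker--Planck equations with singular kernel.
\emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 24 (2023).

\bibitem{Szn} A.-S. Sznitman. Topics in propagation of chaos. In \emph{\'Ecole
d'\'et\'e de probabilit\'es de Saint-Flour XIX--1989}, 165--251. Springer, 1991.

\bibitem{Tem} R. Temam. \emph{Navier--Stokes Equations and Nonlinear Functional
Analysis}, second edition. SIAM, 1995.

\bibitem{Vil} C. Villani. \emph{Optimal Transport: Old and New}. Springer, 2009.

\end{thebibliography}
\end{document}
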